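\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theomain}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\numberwithin{equation}{section}

\begin{document}
\title[On the half-wave equation]{The sharp well-posedness threshold for the 1D cubic periodic half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing cubic half-wave equation on the circle is shown to be well-posed in $H^s$ exactly when $s\ge1/2$. Its solution map is uniformly continuous on bounded sets exactly when $s>1/2$. For $0<s<1/2$ norm inflation occurs at every datum, and in $L^2$ continuity fails at every nonzero datum.
\end{abstract}
\maketitle

\section{Introduction}
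We study the Cauchy problem
\begin{equation}\label{HW}
(i\partial_t-|D_x|)u=|u|^2u,\qquad u(0)=f\in H^s,
\end{equation}
on $\T=\R/2\pi\Z$. G\'erard and Grellier \cite[Proposition 1]{GGw} proved that it is globally well-posed for $s\ge1/2$. In particular it defines a flow $\Phi(t)$ on $C^\infty(\T)$. Well-posedness in $H^s$ in the sense of Hadamard requires that, for some $T>0$, the map
\begin{equation}\label{map}
C^\infty(\T)\ni f\mapsto\Phi(\cdot)f\in C([0,T];H^s)
\end{equation}
extend continuously to a ball of $H^s$. For $s>1/2$ this map is Lipschitz on bounded sets.

Georgiev, Tzvetkov and Visciglia \cite{GTV} showed that \eqref{map} is not uniformly continuous on bounded sets when $1/4<s<1/2$. They left open whether it is continuous for $0<s<1/2$. Choffrut and Pocovnicu \cite{CP} proved the failure of uniform continuity on the line for $0<s<1/2$. They also obtained norm inflation for $s<0$, by an argument that applies on $\T$ as well. To our knowledge, continuity was undecided for all $0\le s<1/2$. Our main result settles both questions for every $s$.

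\begin{theomain}\label{main}
\emph{a)} If $s<1/2$ and $T>0$, the map \eqref{map} has no continuous extension to any nonempty open subset of $H^s$.

\emph{b)} If $s\le1/2$, there are $f_n,\tilde f_n\in C^\infty(\T)$, bounded in $H^s$, such that $\|f_n-\tilde f_n\|_{H^s}\to0$ and, for every $T>0$,
\[
\liminf_{n\to\infty}\ \sup_{0\le t\le T}\|\Phi(t)f_n-\Phi(t)\tilde f_n\|_{H^s}>0 .
\]
\end{theomain}

Below the energy space we prove more precise statements. The first describes all the states that can be reached instantaneously in the scaling critical space $L^2$.

\begin{theomain}\label{L2}
Let $f,g\in L^2$. There exist $f_n\in C^\infty(\T)$ and $t_n\to0^+$ with
\[
f_n\to f\ \text{strongly in }L^2,\qquad \Phi(t_n)f_n\rightharpoonup g\ \text{weakly in }L^2,
\]
if and only if $|g|\le|f|$ almost everywhere.
\end{theomain}

\begin{theomain}\label{infl}
\emph{a)} Let $0<s<1/2$ and $f\in H^s$. There exist $f_n\in C^\infty(\T)$ and $t_n\to0^+$ such that $f_n\to f$ in $H^s$ and $\|\Phi(t_n)f_n\|_{H^s}\to\infty$.

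\emph{b)} There exist $f_n\in C^\infty(\T)$ and $t_n\to0^+$ such that
\[
\|f_n\|_{H^s}\to0\quad\text{for all }s<1/2,\qquad
\|\Phi(t_n)f_n\|_{H^\sigma}\to\infty\quad\text{for all }\sigma>0 .
\]
\end{theomain}

Both ranges in Theorem \ref{infl} b) are optimal, by conservation of energy and mass. Theorem \ref{main} follows for $0<s<1/2$ from Theorem \ref{infl} a), and for $s\le0$ from Theorem \ref{L2} with $g=-f$. In both cases one takes $f\ne0$ smooth and $\tilde f_n=f$. We do not treat the focusing equation or the line.

Theorem \ref{L2} separates \eqref{HW} from its resonant part, the Szeg\H{o} equation of \cite{GG}. The flow of the latter does extend continuously to $L^2$ data, by a theorem of G\'erard and Pushnitski \cite{GP}.

Our approach to Theorems \ref{L2} and \ref{infl} b) relies on the exponential instability found by Xu \cite{Xu} for the Szeg\H{o} equation with a linear term acting on the zero mode. Chen \cite{Ch} observed that Xu's equation appears in \eqref{HW} on the frequencies $-k+N\Z$, and used this to construct orbits that are unbounded in $H^s$, $1/2<s<3/2$, as $t\to\infty$. We use the same ansatz for Theorem \ref{infl} b). The difficulty there is to control the solution far beyond the time $\|u\|_{L^\infty}^{-2}$, uniformly in the parameters.

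This ansatz only destabilizes quickly a wave of high frequency $-k$, so it cannot move the mass of a fixed $L^2$ datum. The new point in Theorem \ref{L2} is that a right-moving wave of arbitrarily small mass can act on left-moving waves as a dispersive medium. We tune this medium so that the left-moving waves obey Xu's equation with an arbitrarily large coefficient. Every nonzero datum then becomes unstable at an arbitrarily fast rate.

Theorem \ref{L2} is proved in Sections \ref{sz}--\ref{pf}, Theorem \ref{infl} in Section \ref{secinfl}, and the case $s=1/2$ of Theorem \ref{main} in Section \ref{end}. Integrals over $\T$ are normalized, $(f|g)=\int f\bar g$, and $\A$ is the Wiener algebra on $\T$ or $\T^2$, with norm $\sum|\hat f|$. The Fourier projections are denoted by $P_{\ge0}$, $P_{>0}$, $P_{<0}$. On functions of $(x,y)$ they act in $y$.

\section{The Szeg\H{o} equation with a prescribed zero mode}\label{sz}
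For a smooth function $v(y)$ on $\T$ write
\[
v=V+U+W,\qquad V=P_{<0}v,\quad U=\hat v(0),\quad W=P_{>0}v .
\]
On $P_{\ge0}L^2$ define $Kh=P_{\ge0}(e^{-iy}v\bar h)$ and $\mathcal Th=P_{\ge0}(|v|^2h)$. The antilinear operator $K$ has the matrix $K_{jl}=\hat W(j+l+1)$, $j,l\ge0$. Its square is self-adjoint, $(K^2h|h)=\|Kh\|^2$, and
\begin{equation}\label{hilb}
\|W\|_\A=\sum_{j,l\ge0}\frac{|K_{jl}|}{j+l+1}.
\end{equation}
For a matrix of rank one, this sum is at most $\pi$ times the operator norm, by Hilbert's inequality. Since $K1=e^{-iy}W$ and $K^21=P_{\ge0}|W|^2$, we may set
\[
\rho=\|W\|_{L^2}^2=(K^21|1),\qquad Q=\int|W|^2W=(W|K^21),\qquad G=2\rho U+Q .
\]
If $V=0$, then $\int|v|^2v=|U|^2U+G$. For $\alpha\in\R$ we consider
\begin{equation}\label{Weq}
i\partial_tW=P_{>0}(|v|^2v)-\alpha W .
\end{equation}
The next lemma is the Lax pair of \cite{GG,GGi,Xu}, with a remainder due to $V$.

\begin{lemma}\label{lax}
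If $v(t,y)$ is smooth and satisfies \eqref{Weq}, there are unitary operators $\mathcal S(t)$ such that, in the Hilbert--Schmidt norm,
\[
\|K(t)-\mathcal S(t)K(0)\mathcal S(t)^*\|_{HS}\le\int_0^t\|v\|_{L^\infty}^2\|V\|_{\dot H^{1/2}}\,d\tau .
\]
If $V=0$, then $\nabla=i\partial_t-\mathcal T$ commutes with $K^2$, and
\begin{equation}\label{nabla}
\nabla1=-K^21-|U|^2-\bar UW,\qquad \nabla W=UK^21+(|U|^2-\alpha)W-G .
\end{equation}
\end{lemma}
\begin{proof}
Let $Mh=e^{-iy}v\bar h$ on $L^2$, so that $M^2h=|v|^2h$. By \eqref{Weq},
$i\partial_tK=P_{\ge0}M^3P_{\ge0}-\alpha K$. Inserting $P_{\ge0}+P_{<0}$ between the factors of $M^3$ gives
\[
i\partial_tK=BK+KB+R,\qquad B=\mathcal T-\tfrac12(K^2+\alpha),\qquad
R=P_{\ge0}MP_{<0}MP_{<0}MP_{\ge0}.
\]
If $i\partial_t\mathcal S=B\mathcal S$ and $\mathcal S(0)=I$, antilinearity yields $i\partial_t(\mathcal S^*K\mathcal S)=\mathcal S^*R\mathcal S$. The estimate follows because $\|P_{<0}MP_{<0}\|_{HS}=\|V\|_{\dot H^{1/2}}$.

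If $V=0$, then $R=0$, so $i\partial_t(K^2)=[B,K^2]=[\mathcal T,K^2]$. Moreover $\mathcal T1=K^21+|U|^2+\bar UW$ and $i\partial_tW=\mathcal TW+U\mathcal T1-|U|^2U-G-\alpha W$. This gives \eqref{nabla}.
\end{proof}

Using $i\partial_t(h_1|h_2)=(\nabla h_1|h_2)-(h_1|\nabla h_2)$, we obtain for $V=0$
\begin{equation}\label{rhoQ}
\begin{aligned}
i\dot\rho&=U\bar Q-\bar UQ,\\
i\dot Q&=(W|(K^2-\alpha)K^21)+(\|K^21\|^2+\|KW\|^2)U+2|U|^2Q-\rho G .
\end{aligned}
\end{equation}
When $K$ has finite rank, these identities refine to a closed system. Let $\omega_j$ be the distinct nonzero eigenvalues of $K^2$, let $E_j$ be the spectral projections, and put
\[
\rho_j=\omega_j\|E_j1\|^2,\qquad b_j=\|E_jW\|^2,\qquad Z_j=\omega_j(E_jW|E_j1).
\]
Then $\rho=\sum\rho_j$ and $G=\sum(2\rho_jU+Z_j)$.

\begin{lemma}\label{ode}
Let $V=0$, let $U(t)$ be smooth, and let $W(0)$ be smooth with $K(0)$ of finite rank. Then \eqref{Weq} has a global smooth solution, which depends smoothly on parameters. The $\omega_j$ are constant and, with $\D=i\partial_t$,
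\begin{equation}\label{sys}
\begin{aligned}
\D\rho_j&=U\bar Z_j-\bar UZ_j,\\
\D b_j&=U\bar Z_j-\bar UZ_j-\omega_j^{-1}(G\bar Z_j-\bar GZ_j),\\
\D Z_j&=(\omega_j-\alpha+2|U|^2)Z_j+\omega_j(\rho_j+b_j)U-\rho_jG .
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{Weq} is a translation invariant polynomial ODE in $\A$. The singular values of $K$ are conserved by Lemma \ref{lax}, so $\|W\|_\A$ stays bounded by \eqref{hilb}. Since $\nabla$ commutes with $E_j$, \eqref{nabla} gives
\[
\nabla E_j1=-(\omega_j+|U|^2)E_j1-\bar UE_jW,\qquad
\nabla E_jW=(\omega_jU-G)E_j1+(|U|^2-\alpha)E_jW .
\]
Taking inner products yields \eqref{sys}.
\end{proof}

We shall use the following functions, for which $K$ has rank one. Given $0<\rho<\omega$ and $|\gamma|=1$, let
\begin{equation}\label{one}
W_{\omega,\rho,\gamma}=\frac{ce^{iy}}{1-pe^{iy}},\qquad c=\frac{\gamma\rho}{\sqrt\omega},\quad p=\sqrt{1-\rho/\omega}.
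\end{equation}
Here $K_{jl}=cp^{j+l}$ and $E_1W=cp/(1-pe^{iy})$. Therefore
\begin{equation}\label{onedata}
\omega_1=\omega,\qquad\rho_1=\rho,\qquad b_1=\rho-\rho^2/\omega,\qquad Z_1=Q=\gamma\rho\sqrt{\omega-\rho}.
\end{equation}

\section{A reduction of the problem}
A \emph{profile} is a smooth function $v=U(t,x)+W(t,x,y)$, $(x,y)\in\T^2$, with $W=P_{>0}W$. Set
\[
\mathcal L_\pm v=(i\partial_t-|D_x|)U+i(\partial_t\pm\partial_x)W .
\]
For a bounded real sequence $(m(n))_{n\ge1}$ we consider the equation
\begin{equation}\tag{$S^\pm_m$}
\mathcal L_\pm v=P_{\ge0}(|v|^2v)+m(D_y)W .
\end{equation}
For a smooth $\Psi(t,x,y)$ and an integer $k\ge1$, put $[\Psi]^\pm_k=\Psi(t,x,k(\pm x-t))$. Then $\|[\Psi]_k^\pm\|_\A\le\|\Psi\|_\A$. As $k\to\infty$, locally uniformly in $t$,
\begin{equation}\label{osc}
[\Psi]^\pm_k\to\int\Psi\,dy\ \text{ in }H^{-1},\qquad
\|[\Psi]^\pm_k\|_{L^2(\T)}\to\|\Psi\|_{L^2(\T^2)} .
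\end{equation}
Ordinary geometric optics for \eqref{HW} leads to $m=0$. The key fact is that $m\equiv-\alpha$ can be obtained too, at an arbitrarily small cost in $L^2$.

\begin{proposition}\label{key}
Let $\alpha,\varepsilon>0$ and let $v$ be a profile solving $(S^-_{-\alpha})$ on $[0,T]$. For every large $k$ there is a smooth solution $u_k$ of \eqref{HW} with
\[
\sup_{0\le t\le T}\|u_k-[v]^-_k\|_{L^2}\le\varepsilon .
\]
\end{proposition}

\begin{proposition}\label{steer}
Let $f,g\in C^\infty(\T)$ satisfy $|g|<|f|$, and let $\varepsilon>0$. There are $\alpha>0$, $T\in(0,\varepsilon)$ and a profile $v=U+W$ solving $(S^-_{-\alpha})$ on $[0,T]$ such that
\[
\|v(0)-f\|_{L^2(\T^2)}\le\varepsilon,\qquad\|U(T)-g\|_{L^2}\le\varepsilon .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{L2}]
Suppose $|g|\le|f|$, and write $g=hf$ with $|h|\le1$. We can approximate $f$ in $L^2$ by smooth functions without zeros, because a smooth curve in $\mathbb C$ has measure zero. We can also approximate $h$ almost everywhere by smooth functions of modulus less than $1$. Thus $(f,g)$ is an $L^2$ limit of pairs as in Proposition \ref{steer}. For such a pair, the two propositions and \eqref{osc} give, for large $k$,
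\[
\|u_k(0)-f\|_{L^2}\le3\varepsilon,\qquad\|u_k(T)-g\|_{H^{-1}}\le3\varepsilon .
\]
A diagonal argument and conservation of mass give the required sequence.

Conversely, let $\chi\ge0$ be smooth. For smooth solutions,
\[
\Big|\frac d{dt}\int\chi|u|^2\Big|=\big|([|D_x|,\chi]u\,|\,u)\big|\le\|\chi'\|_\A\|u\|_{L^2}^2 .
\]
Hence $\int\chi|g|^2\le\liminf\int\chi|\Phi(t_n)f_n|^2=\int\chi|f|^2$, and $|g|\le|f|$.
\end{proof}

We shall repeatedly use the following consequence of Picard's theorem and Gronwall's inequality.

\begin{lemma}\label{gron}
Let $S(t)$ be a strongly continuous group of isometries of a Banach space $X$, and let $v\in C([0,T];X)$. Suppose that $\mathcal N(t,\cdot)$ is continuous in $t$ and $\Lambda$-Lipschitz on the ball of radius $R$ about $v(t)$. Suppose also that $v$ satisfies
\[
u(t)=S(t)u_0+\int_0^tS(t-\tau)\mathcal N(\tau,u(\tau))\,d\tau
\]
up to an error of norm at most $\eta<Re^{-\Lambda T}$. Then this equation has a solution $u$ on $[0,T]$, and $\|u-v\|\le\eta e^{\Lambda T}$.
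\end{lemma}

In our applications $X$ is a product of Wiener algebras and $\mathcal N$ is real analytic with smooth coefficients. Differentiation with respect to translations then shows that smooth data give smooth solutions.

\begin{lemma}\label{lift}
Let $W^0(x,y)=P_{>0}W^0$ be smooth, with $K$ of finite rank for each $x$. Let $\D=i(\partial_t\pm\partial_x)$, and extend the eigenvalues by $\D\omega_j=0$. Suppose that smooth functions $U,\rho_j,b_j,Z_j$ of $(t,x)$ satisfy \eqref{sys}, and that the initial values of $\rho_j,b_j,Z_j$ are those of $W^0$. Then there is a profile $U+W$, with $W=W^0$ initially and $\int|W|^2dy=\sum\rho_j$, which solves $(S^\pm_{-\alpha})$ on any time interval where
\begin{equation}\label{Ueq}
(i\partial_t-|D_x|)U=|U|^2U+G .
\end{equation}
\end{lemma}
\begin{proof}
Define $W$ by Lemma \ref{ode} along each characteristic of $\D$. By uniqueness for the ODE \eqref{sys}, its quantities $\rho_j,b_j,Z_j$ are the given ones. So the right side of \eqref{Ueq} equals $\int|v|^2v\,dy$ for $v=U+W$.
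\end{proof}

\begin{proof}[Proof of Proposition \ref{steer}]
Let $\gamma=(g-f)/|g-f|$ and $\beta=-2\operatorname{Im}(g\bar\gamma)$. For each $x$, solve
\[
\partial_\tau U_*=\gamma\rho_*,\qquad\rho_*=|f|^2-|U_*|^2,\qquad U_*(0)=g .
\]
The point $U_*$ moves inside the disc of radius $|f|$, along the chord through $f$ and $g$. Thus $\rho_*>0$, and $U_*\to f$ as $\tau\to-\infty$. By dominated convergence we can fix $L>0$ with
\[
\|U_*(-L)-f\|_{L^2}^2+\int\rho_*(-L)\,dx\le\varepsilon^2 .
\]
Since $\operatorname{Im}(U_*\bar\gamma)=-\beta/2$, the functions $(U,\rho,b,\zeta)=(U_*,\rho_*,\rho_*,i\gamma\rho_*)$ solve
\begin{equation}\label{lim}
i\partial_\tau U=\zeta,\qquad i\partial_\tau\rho=i\partial_\tau b=U\bar\zeta-\bar U\zeta,\qquad
i\partial_\tau\zeta=\beta\zeta+(\rho+b)U .
\end{equation}
For large $\lambda$, take $\alpha=\lambda^2$, $T=L/\lambda$ and the data
\[
U|_{t=0}=U_*(-L),\qquad W^0=W_{\lambda^2+\lambda\beta,\ \rho_*(-L),\ i\gamma}.
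\]
Write \eqref{sys} and \eqref{Ueq}, with $\D=i(\partial_t-\partial_x)$ and $\omega_1=\lambda^2+\lambda\beta(x+t)$, in the variables $\tau=\lambda t-L$ and $\zeta=Z_1/\lambda$. The resulting system differs from \eqref{lim} by two kinds of terms. The linear terms $\lambda^{-1}|D_x|$ and $\lambda^{-1}\partial_x$ generate isometries of $\A$. The others are polynomials whose coefficients are $O(\lambda^{-1})$ in $\A$. By \eqref{onedata}, the data also differ by $O(\lambda^{-1})$ from those of our smooth solution of \eqref{lim}. Lemma \ref{gron} gives a solution for $-L\le\tau\le0$, with $\|U|_{t=T}-g\|_\A=O(\lambda^{-1})$. Lemma \ref{lift} concludes the proof.
\end{proof}

\section{Oscillating profiles and a medium of small mass}
This section contains two lemmas needed for Proposition \ref{key}. The first is the usual computation of geometric optics.

\begin{lemma}\label{wkb}
Let $v$ be a profile on a compact time interval. Put
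\[
v_k=v+(2kD_y)^{-1}P_{<0}(|v|^2v),\qquad u=[v_k]^\pm_k .
\]
Then, in $\A$ and uniformly in $t$,
\[
(i\partial_t-|D_x|)u-|u|^2u=\big[\mathcal L_\pm v-P_{\ge0}(|v|^2v)\big]^\pm_k+O(1/k).
\]
\end{lemma}
\begin{proof}
On the mode $e^{i\xi x+iny}$, $n\ne0$, we may replace $|\xi\pm nk|$ by $\pm\operatorname{sgn}(n)(\xi\pm nk)$, with an error at most $2\xi^2/k$. Then $i\partial_t-|D_x|$ acts as $\mathcal L_\pm$ on the modes $n\ge0$, and as $i(\partial_t\mp\partial_x)+2kD_y$ on the modes $n<0$. The corrector therefore cancels $P_{<0}(|v|^2v)$ up to $O(1/k)$.
\end{proof}

For $w=P_{\ge0}w$, let $H_w$ and $\tilde H_w$ be the antilinear operators with matrices $\hat w(j+l)$ and $\hat w(j+l+1)$. Then $H_w1=w$ and $\tilde H_w^2=H_w^2-(\cdot|w)w$. We use the following inverse spectral theorem of G\'erard and Grellier \cite{GGi}.

\smallskip\noindent
\emph{Given $\lambda_1>\mu_1>\dots>\lambda_d>\mu_d>0$, there is a rational function $w$, with no pole in the closed unit disc, such that $H_w$ and $\tilde H_w$ have rank $d$ and singular values $(\lambda_j)$ and $(\mu_j)$ respectively.}

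\begin{lemma}\label{medium}
Fix $r>0$ and $0<\nu_1<\dots<\nu_d$, and put $\nu_{j+d}=\nu_j$. For large $k$ there is a smooth $W^0(y)=P_{>0}W^0$ with $\|W^0\|_{L^2}^2=dr$, for which $K^2$ has rank $2d$, its nonzero eigenvalues are simple, and
\[
\omega_j=2k\nu_j+O(1),\qquad\rho_j+b_j=r+O(1/k),\qquad Z_j=0,\qquad1\le j\le2d .
\]
\end{lemma}
\begin{proof}
Let $\Omega=\operatorname{diag}(2k\nu_1,\dots,2k\nu_d)$, $e=(\sqrt r,\dots,\sqrt r)$ and $\tilde\Omega=\Omega-(\cdot|e)e$. The eigenvalues of $\tilde\Omega$ strictly interlace those of $\Omega$. Since $\tilde\Omega/k=\operatorname{diag}(2\nu_j)+O(1/k)$, they equal $2k\nu_j+O(1)$, and the projections of $e$ on the eigenspaces have squared norms $r+O(1/k)$.

Choose $w$ so that the nonzero eigenvalues of $H_w^2$ and $\tilde H_w^2$ are those of $\Omega$ and $\tilde\Omega$. The determinant formula for rank one perturbations gives
\[
1-((H_w^2-z)^{-1}w|w)=\frac{\det(\tilde\Omega-z)}{\det(\Omega-z)}=1-((\Omega-z)^{-1}e|e).
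\]
So, on the range of $H_w$, the triple $(H_w^2,\tilde H_w^2,w)$ is unitarily equivalent to $(\Omega,\tilde\Omega,e)$.

Set $W^0(y)=e^{iy}w(2y)$. The operator $K$ acts as $H_w$ on the even modes and as $\tilde H_w$ on the odd modes. The function $1$ is an even mode, while $W^0$ has only odd modes and corresponds to $w$. Hence all $Z_j$ vanish. For the even block $(\rho_j,b_j)=(r,0)$, because $H_w1=w$. For the odd block $(\rho_j,b_j)=(0,r+O(1/k))$.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{pf}
We choose three large integers $d$, $k$, $N$, in this order.

\smallskip\noindent\emph{Step 1: the multiplier.}
For $d\ge2$ let $\delta=d^{-3}$, $r=\alpha\delta/2$, $\nu_j=j(1+\delta)$ for $1\le j\le d$, and
\begin{equation}\label{m}
m(n)=2dr+\sum_{j=1}^d\frac{2r\nu_j}{n-\nu_j}=\sum_{j=1}^d\frac{\alpha\delta n}{n-\nu_j},\qquad n\ge0 .
\end{equation}
Note that $m(0)=0$ and $\nu_j\notin\Z$. In the last sum the term $j=n$ equals $-\alpha$, and each other term is at most $3d\alpha\delta$ in modulus. So $m$ is bounded uniformly in $d$, and $m(n)\to-\alpha$ for each $n\ge1$ as $d\to\infty$. By Lemma \ref{gron} in $\A(\T^2)$, the solution of $(S^-_m)$ with datum $v(0)$ exists on $[0,T]$ for large $d$, and converges to $v$ in $C([0,T];\A)$. Also $dr\to0$.

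It is therefore enough to prove the following. \emph{If $d$ is fixed and $v$ solves $(S^-_m)$ on $[0,T]$, there are smooth solutions $u_k$ of \eqref{HW} with}
\begin{equation}\label{goal}
\sup_{0\le t\le T}\|u_k-[v]_k^-\|_{L^2}\le\sqrt{dr}+O(1/k).
\end{equation}
From now on, constants may depend on $d$, $\alpha$, $T$ and $v$. Extend $v$ to a profile on $[-1,T]$ that vanishes near $t=-1$, and put
\[
F=\mathcal L_-v-P_{\ge0}(|v|^2v)-m(D_y)v .
\]
Then $F=0$ for $t\ge0$. The interval $[-1,0]$ only serves to prepare the data.

\smallskip\noindent\emph{Step 2: a change of unknowns.}
Take $W^0$ from Lemma \ref{medium}, and let $a_j$ and $a_j'$ be its values of $\rho_j+b_j$ and $\rho_j-b_j$. Let $\D=i(\partial_t+\partial_x)$. We want to solve \eqref{sys}, with the parameter $\alpha$ there equal to $0$, together with
\begin{equation}\label{forced}
(i\partial_t-|D_x|)U=|U|^2U+G+[F]_k^- .
\end{equation}
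The data at $t=-1$ are $U=0$ and the quantities of $W^0$.

The equation for $Z_j$ contains a nonlinear term with the large factor $\omega_j$. We remove it by a nonlinear change of unknowns, in the spirit of the treatment of the Maxwell--Bloch system in \cite{JMR}. Introduce real unknowns $\theta_j$ and define $\rho_j,b_j$ by
\begin{equation}\label{chg}
\rho_j-b_j=a_j'+\frac{\theta_j}{\omega_j},\qquad
\rho_j+b_j=\Big(a_j^2+\frac{2a_j'\theta_j+4|Z_j|^2}{\omega_j}+\frac{\theta_j^2}{\omega_j^2}\Big)^{1/2}.
\end{equation}
Let $(Z_j,\theta_j)$ range over a bounded subset of $\A\times\A$. Since $a_j\to r>0$ and $\omega_j\sim2k\nu_j$, the square root is given by its power series for large $k$. The functions $\omega_j(\rho_j+b_j-a_j)$ and $k(\rho-dr)$, where $\rho=\sum\rho_j$, are then bounded and Lipschitz in $\A$, uniformly in $k$. Consider the system
\begin{equation}\label{new}
\begin{aligned}
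(i\partial_t-|D_x|)U-\textstyle\sum_jZ_j&=|U|^2U+2drU+k^{-1}\mathcal N_0+[F]_k^-,\\
\D Z_j-\omega_j(Z_j+a_jU)&=\mathcal N_j,\\
\D\theta_j&=G\bar Z_j-\bar GZ_j,
\end{aligned}
\end{equation}
with zero data at $t=-1$, where $G=2\rho U+\sum Z_j$ and
\[
\mathcal N_0=2k(\rho-dr)U,\qquad
\mathcal N_j=\omega_j(\rho_j+b_j-a_j)U+2|U|^2Z_j-\rho_jG .
\]
As functions of $(U,Z,\theta)$, the terms $\mathcal N_0$, $\mathcal N_j$ and $G$ vanish at $0$. They are bounded and Lipschitz on bounded subsets of $\A^{4d+1}$, uniformly for large $k$.

A solution of \eqref{new} satisfies \eqref{forced} and the third equation of \eqref{sys}. To check the other two, put $X_j=G\bar Z_j-\bar GZ_j$ and apply $\D$ to \eqref{chg}. This gives $\D(\rho_j-b_j)=X_j/\omega_j$ and
\begin{align*}
\D(\rho_j+b_j)^2&=2(\rho_j-b_j)\frac{X_j}{\omega_j}+4(\rho_j+b_j)(U\bar Z_j-\bar UZ_j)-4\rho_j\frac{X_j}{\omega_j}\\
&=2(\rho_j+b_j)\Big(2(U\bar Z_j-\bar UZ_j)-\frac{X_j}{\omega_j}\Big).
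\end{align*}
Since $\rho_j+b_j>0$, all of \eqref{sys} follows.

\smallskip\noindent\emph{Step 3: an approximate solution.}
We have $\D[\Psi]^-_k=[(\D+2kD_y)\Psi]^-_k$. As $\nu_j\notin\Z$, the symbol of $R_j=(2kD_y-\omega_j)^{-1}$ is $O(1/k)$ on $\Z$. With $v_k$ as in Lemma \ref{wkb}, put
\[
Y_j=\omega_ja_jR_jv_k,\qquad G^a=2drv_k+\sum_{j=1}^{2d}Y_j .
\]
Define $\theta_j^a$ and $Z_j^a$ by
\begin{gather*}
(\D+2kD_y)\theta_j^a=G^a\bar Y_j-\overline{G^a}Y_j,\qquad\theta_j^a|_{t=-1}=0,\\
Z_j^a=Y_j+R_j\big(\mathcal N_j(v_k,Y,\theta^a)-\D Y_j\big).
\end{gather*}
All these functions vanish near $t=-1$. They are bounded, with all their derivatives in $(t,x,y)$, uniformly in $k$. For $\theta_j^a$ this holds because each derivative solves a transport equation with bounded source and zero datum. Moreover $Z_j^a-Y_j=O(1/k)$ with all derivatives.

The symbol of $\omega_ja_jR_j$ is $r\nu_j/(n-\nu_j)+O(1/k)$, uniformly in $n\in\Z$. Hence \eqref{m} gives
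\[
G^a=m(D_y)v+O(1/k).
\]
It follows that $([v_k]_k^-,[Z^a]_k^-,[\theta^a]_k^-)$ satisfies \eqref{new} up to $O(1/k)$ in $\A$. For the first equation this uses Lemma \ref{wkb} and the definition of $F$. The error in the second is
\[
\big[\D(Z_j^a-Y_j)+\mathcal N_j(v_k,Y,\theta^a)-\mathcal N_j(v_k,Z^a,\theta^a)\big]_k^- .
\]
For the third we use $G(v_k,Z^a,\theta^a)=G^a+O(1/k)$.

\smallskip\noindent\emph{Step 4: stability.}
We use the norm
\[
\|(U,Z,\theta)\|_k=\sum_{\xi\in\Z}\Big(|\hat U(\xi)|^2+\sum_j\frac{|\hat Z_j(\xi)|^2}{\omega_ja_j}\Big)^{1/2}+k^{-1/2}\sum_j\|\theta_j\|_\A .
\]
It is equivalent, uniformly in $k$, to $\|U\|_\A+k^{-1/2}(\|Z\|_\A+\|\theta\|_\A)$. With $z_j=\hat Z_j/\sqrt{\omega_ja_j}$, the linear system on the left of the first two lines of \eqref{new} reads
\[
i\partial_t\hat U=|\xi|\hat U+\sum_j\sqrt{\omega_ja_j}\,z_j,\qquad
i\partial_tz_j=(\xi+\omega_j)z_j+\sqrt{\omega_ja_j}\,\hat U .
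\]
Its matrix is real and symmetric, so the linear flow preserves $\|\cdot\|_k$.

The $\|\cdot\|_k$-balls of radius $k^{-1/2}$ about the approximate solution lie in a fixed bounded subset of $\A^{4d+1}$. On these balls the right side of \eqref{new} is Lipschitz for $\|\cdot\|_k$, uniformly in $k$. Indeed, $(Z,\theta)$ enters its first component only through $k^{-1}\mathcal N_0$, and the other components are measured with the weight $k^{-1/2}$.

Lemma \ref{gron} therefore applies with $R=k^{-1/2}$ and $\eta=O(1/k)$. It gives a smooth solution of \eqref{new} on $[-1,T]$ such that
\begin{equation}\label{close}
\|U-[v]_k^-\|_\A+\|\rho-dr\|_\A=O(1/k).
\end{equation}

\smallskip\noindent\emph{Step 5: return to the half-wave equation.}
Fix $k$. Since $F=0$ for $t\ge0$, Lemma \ref{lift} gives a profile $U+W$ that solves $(S_0^+)$ on $[0,T]$, with $\int|W|^2dy=\rho$. By Lemmas \ref{wkb} and \ref{gron}, there are smooth solutions $u^N$ of \eqref{HW} such that $u^N-U-[W]_N^+\to0$ in $C([0,T];\A)$ as $N\to\infty$. By \eqref{osc},
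\[
\|u^N-U\|_{L^2}^2\to\int\rho\,dx
\]
uniformly on $[0,T]$. In view of \eqref{close}, $u_k=u^N$ satisfies \eqref{goal} for $N$ large enough. \qed

\section{Proof of Theorem \ref{infl}}\label{secinfl}
\subsection*{Proof of a)}
By density we may assume that $f$ is smooth. We compose Pocovnicu's Szeg\H{o} soliton \cite{Po} with a rational self-map of the upper half-plane. For the analogous use of Blaschke products, see \cite{Xu2}. For a large integer $J$, let
\[
h(\xi)=J\Big(\sum_{j=1}^J\frac1{\xi-j}\Big)^{-1},\qquad q(\tau,\xi)=\frac1{h(\xi)-\tau+i/2}.
\]
The function $q(\tau,\cdot)$ is rational, vanishes at infinity, and has its poles in $\{\operatorname{Im}\xi<0\}$. On $\R$ we have $q-\bar q=-i|q|^2$, and hence
\begin{equation}\label{q}
i\partial_\tau q+q=|q|^2q+\bar q .
\end{equation}
We claim that, with constants independent of $J$,
\begin{equation}\label{qnorm}
\|q(0)\|_{\dot H^s(\R)}\gtrsim J^s,\qquad\limsup_{\tau\to-\infty}\|q(\tau)\|_{\dot H^s(\R)}\lesssim1 .
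\end{equation}
For $|\eta|\le1$ and $1\le j\le J$ we have $h(j+\eta/J)=\eta+O(J^{-1}\log J)$. Each of these $J$ intervals contributes at least $cJ^{2s-1}$ to
$\iint|q(0,\xi)-q(0,\xi')|^2|\xi-\xi'|^{-1-2s}d\xi\,d\xi'$. This proves the first bound.

For the second, take $-\tau$ large and write $q=\sum_z[h'(z)(\xi-z)]^{-1}$, where $z$ runs over the roots of $h(z)=\tau-i/2$. One root satisfies $h'(z)\to1$ and $\operatorname{Im}z\to-1/2$. The others tend to the $J-1$ simple real poles of $h$, with $|h'(z)|\asymp\tau^2$ and $|\operatorname{Im}z|\asymp\tau^{-2}$. Since $\|(\xi-z)^{-1}\|_{\dot H^s}=c_s|\operatorname{Im}z|^{-s-1/2}$, they contribute $O_J(|\tau|^{2s-1})$. This proves \eqref{qnorm}.

Fix $J$, and then $L>0$ with $\|q(-L)\|_{\dot H^s}\lesssim1$. For $-L\le\tau\le0$ write
\[
q(\tau,\xi)=\int_0^\infty\tilde q(\tau,\eta)e^{i\eta\xi}d\eta,\qquad
q_\varepsilon(\tau,x)=q\Big(\tau,\frac2\varepsilon\tan\frac x2\Big)=\sum_{n\ge0}c_n(\tau)e^{inx}.
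\]
As $\varepsilon\to0$, uniformly in $n$ and $\tau$,
\begin{equation}\label{cn}
|c_n|+|\partial_\tau c_n|\le C\varepsilon e^{-c\varepsilon n}\quad(n\ge0),\qquad
c_n=\varepsilon\tilde q(\tau,\varepsilon n)+o(\varepsilon)\quad(n\ge1).
\end{equation}
Indeed, Cauchy's formula on a fixed contour around the poles reduces this to the functions $(\xi+i\zeta)^{-1}$, with $\zeta$ in a compact subset of $\{\operatorname{Re}\zeta>0\}$. For them $\tilde q=-ie^{-\eta\zeta}$, and \eqref{cn} follows by expanding
\[
\Big(\frac2\varepsilon\tan\frac x2+i\zeta\Big)^{-1}=\frac{-i\varepsilon(1+e^{ix})}{2+\varepsilon\zeta-(2-\varepsilon\zeta)e^{ix}} .
\]

Let $A=J^{-s/2}\varepsilon^{s-1/2}$, so that $A\to\infty$ and $A^2\varepsilon\to0$. For $0\le t\le t_\varepsilon=L/A^2$ put
\[
w(t,x)=Ae^{-i\tau}q_\varepsilon(\tau,x-t),\qquad\tau=A^2t-L .
\]
Then $\|w\|_\A=O(A)$, $\|w\|_{L^2}=O(\varepsilon^s)$ and $\lim_{\varepsilon\to0}\|w(0)\|_{H^s}\lesssim J^{-s/2}$. By \eqref{q}, $w$ solves \eqref{HW} with the source $A^3e^{-i\tau}\overline{q_\varepsilon}(\tau,x-t)$.

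As in \cite{GTV}, this source oscillates: the Duhamel integral of its mode $-n$ contains the factor $e^{2int}$. By \eqref{cn} and an integration by parts, that integral is
\[
O\big(A\varepsilon e^{-c\varepsilon n}\min(1,A^2/n)\big).
\]
The whole Duhamel integral is therefore $o(A)$ in $\A$ and $o(\varepsilon^s)$ in $L^2$. The cross terms between $w$ and $\Phi(t)f$ contribute $O(1)$ in $\A$ and $O(\varepsilon^{1/2})$ in $L^2$.

Let $u=\Phi(t)(f+w(0))$. Lemma \ref{gron}, with $R=A$ and $\Lambda=O(A^2)$, gives $\|u\|_\A=O(A)$ on $[0,t_\varepsilon]$. Gronwall's inequality in $L^2$ then gives $\|u-\Phi(t)f-w\|_{L^2}=o(\varepsilon^s)$. Keeping only the frequencies $1\le n\le M/\varepsilon$, we get for every $M$
\[
\liminf_{\varepsilon\to0}\|u(t_\varepsilon)-\Phi(t_\varepsilon)f\|_{H^s}^2\ge J^{-s}\int_0^M\eta^{2s}|\tilde q(0,\eta)|^2d\eta .
\]
For large $M$ the right side is at least $cJ^s$, by \eqref{qnorm}. Since $J$ is arbitrarily large, a) follows. \qed

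\subsection*{Proof of b)}
For an integer $k\to\infty$ set
\[
\lambda=\sqrt{2k},\qquad\ell=\log\lambda,\qquad a=\ell^4/\lambda,\qquad N=\lceil e^{\ell^2}\rceil,\qquad\rho_0=e^{-\ell^3}.
\]
Let $W^0=W_{\lambda^2,\rho_0,-i}$. By \eqref{one}, $\|W^0\|_\A\le2\lambda$, $\|W^0\|_{\dot H^{1/2}}=\lambda$ and $\|W^0\|_{H^1}\lesssim\lambda^2\rho_0^{-1/2}$. For $0\le s<1/2$, the datum $f_k=e^{-ikx}(a+W^0(Nx))$ satisfies
\[
\|f_k\|_{H^s}\lesssim\lambda^{2s}\big(a+N^s\rho_0^{1/2-s}\big)\to0 .
\]
By uniqueness, the solution has the form $e^{-ik(x+t)}v(t,N(x-t))$ used in \cite{Ch}. In the notation of Section \ref{sz},
\[
i\partial_tv=2N|D_y|V-\lambda^2W+|v|^2v,\qquad v(0)=a+W^0 .
\]
Let $t_k\le1$ be the largest time such that $\|v\|_\A\le5\lambda$ and $\rho\le a^2/10$ on $[0,t_k]$. We work on this interval. Put $\mu(t)=\sup_{[0,t]}\rho$ and $\varepsilon=N^{-1/4}$. Note that $\lambda^C\varepsilon\to0$ for every $C$.

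\smallskip\noindent\emph{A priori bounds.}
The mass and the quantity $2N\|V\|^2_{\dot H^{1/2}}-\lambda^2\rho+\frac12\|v\|_{L^4}^4$ are conserved. Moreover $\|v\|_{L^4}\ge\|v\|_{L^2}$ and
\[
\|v(0)\|_{L^4}^4-\|v(0)\|_{L^2}^4\le\big\||v(0)|^2-a^2\big\|_{L^2}^2\lesssim\lambda^2\rho_0 .
\]
Together with Lemma \ref{lax}, this gives
\begin{equation}\label{small}
\|V\|_{\dot H^{1/2}}\lesssim\lambda\sqrt{\mu/N},\qquad
\|K-\mathcal SK(0)\mathcal S^*\|_{HS}\lesssim\lambda^3\sqrt{\mu/N}.
\end{equation}
Since $K(0)$ has rank one and $K(0)^3=\lambda^2K(0)$, we obtain
\begin{equation}\label{K3}
\|K\|\le2\lambda,\qquad|Q|\le2\lambda\rho,\qquad\|K^3-\lambda^2K\|\le\varepsilon\sqrt\mu .
\end{equation}
Conservation of mass gives $\frac45a^2\le|U|^2\le2a^2$.

The $H^1$ energy estimate gives $\|v\|_{H^1}\le e^{C\lambda^2}$. So the modes $|n|>J=\lceil e^{2C\lambda^2}\rceil$ contribute $O(1)$ to $\|v\|_\A$. For the other modes we use \eqref{hilb}. We apply Hilbert's inequality to $\mathcal SK(0)\mathcal S^*$, and the Cauchy--Schwarz inequality with \eqref{small} to the remainder and to $V$. The result is
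\begin{equation}\label{boot}
\|v\|_\A\le\pi\lambda+O(1)+O(\varepsilon\sqrt{\log J})\le4\lambda .
\end{equation}

\smallskip\noindent\emph{Growth of $\rho$.}
Deleting $V$ from $|v|^2v$ changes it by $O(\lambda^3\sqrt{\mu/N})$ in $L^2$. Hence \eqref{rhoQ} holds, with $\alpha=\lambda^2$, up to errors $O(\varepsilon\mu)$. Let $Y=2\operatorname{Im}(U\bar Q)$. Using \eqref{K3} and the identity $\|K^21\|^2-\lambda^2\rho=((K^3-\lambda^2K)1|K1)$, we find
\begin{align*}
\dot\rho&=Y+O(\varepsilon\mu),\qquad\quad i\dot U=(|U|^2+2\rho)U+Q+O(\varepsilon\sqrt\mu),\\
i\dot Q&=(\lambda^2\rho+\|KW\|^2)U+2|U|^2Q-\rho G+O(\varepsilon\mu).
\end{align*}
With $\kappa=\lambda a/2=\ell^4/2$, it follows that
\[
\dot Y\ge2\lambda^2|U|^2\rho-2|Q|^2-C\lambda a^3\rho-C\varepsilon\mu\ge2\kappa^2\rho-C\varepsilon\mu .
\]
By \eqref{onedata}, the inequalities $Y>\kappa\rho$ and $\dot\rho>0$ hold at $t=0$. As long as they hold we have $\mu=\rho$, and therefore
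\[
\dot\rho\ge\kappa\rho/2,\qquad\frac d{dt}(Y-\kappa\rho)\ge-\kappa(Y-\kappa\rho).
\]
So they persist on $[0,t_k]$, and $\rho\ge\rho_0e^{\kappa t/2}$ there. This forces $t_k\le4/\ell\to0$. By \eqref{boot} and the definition of $t_k$, we must have $\rho(t_k)=a^2/10$. Consequently, for every $\sigma>0$,
\[
\|\Phi(t_k)f_k\|_{H^\sigma}^2\ge(N-k)^{2\sigma}a^2/10\to\infty .
\]
This proves b). \qed

\section{Proof of Theorem \ref{main} for $s=1/2$}\label{end}
We let a small wave shift the phase of a high frequency packet, as Koch and Tzvetkov \cite{KT} did for the Benjamin--Ono equation. Given $A\ge1$, let
\[
\phi=A\Big(\sum_{n=1}^J\frac1n\Big)^{-1}\sum_{n=1}^J\frac{e^{inx}}n,
\]
with $J$ so large that $\|\phi\|_{H^{1/2}}\le1/A$. Then $\phi(0)=\|\phi\|_\A=A$. Put $U=\Phi(t)\phi$ and $t_A=1/(16A^2)$. On $[0,t_A]$, Duhamel's formula gives $\|U\|_\A\le2A$ and $\|U-\phi(\cdot-t)\|_\A\le A/2$. Hence the function
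\[
\Theta(t,x)=2\int_0^t|U(\tau,x+\tau)|^2d\tau
\]
satisfies $1/32\le\Theta(t_A,0)\le1/2$. Choose a smooth $\chi$ with $\|\chi\|_{L^2}=1$, supported where $1/40\le\Theta(t_A,\cdot)\le1$. Let $\psi_N=N^{-1/2}\chi e^{iNx}$, so that $\|\psi_N\|_{H^{1/2}}\to1$.

The function $B(t,x)=\chi(x-t)e^{-i\Theta(t,x-t)}$ solves $i(\partial_t+\partial_x)B=2|U|^2B$. As in Lemma \ref{wkb},
\[
U+N^{-1/2}Be^{iN(x-t)}-\tfrac12N^{-3/2}U^2\bar Be^{-iN(x-t)}
\]
solves \eqref{HW} up to $O(1/N)$ in $\A$. By Lemma \ref{gron}, on $[0,t_A]$ and in $\A$,
\[
\Phi(t)(\phi+\psi_N)=U+N^{-1/2}Be^{iN(x-t)}+O(1/N).
\]
In the same way $\Phi(t)\psi_N=\psi_N(\cdot-t)+O(1/N)$. Fatou's lemma, applied to the Fourier coefficients at the frequencies $N+\xi$, now gives
\[
\liminf_{N\to\infty}\|\Phi(t_A)(\phi+\psi_N)-\Phi(t_A)\psi_N\|_{H^{1/2}}\ge\|\chi(e^{-i\Theta(t_A)}-1)\|_{L^2}>\frac1{50}.
\]
Take $A=n$ and then $N$ large. The data $f_n=\phi+\psi_N$ and $\tilde f_n=\psi_N$ have the required properties. \qed

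\begin{thebibliography}{99}
\bibitem{Ch} X. Chen, \emph{Infinite cascades for the defocusing cubic half-wave equation on the torus}, arXiv:2609.24930.
\bibitem{CP} A. Choffrut, O. Pocovnicu, \emph{Ill-posedness of the cubic nonlinear half-wave equation and other fractional NLS on the real line}, Int. Math. Res. Not. (2018); arXiv:1601.02000.
\bibitem{GTV} V. Georgiev, N. Tzvetkov, N. Visciglia, \emph{On the regularity of the flow map associated with the 1D cubic periodic Half-Wave equation}, Differential Integral Equations 29 (2016), 183--200.
\bibitem{GG} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010); arXiv:0906.4540.
\bibitem{GGi} P. G\'erard, S. Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation}, Invent. Math. 187 (2012); arXiv:1011.5479.
\bibitem{GGw} P. G\'erard, S. Grellier, \emph{Effective integrable dynamics for a certain nonlinear wave equation}, Anal. PDE 5 (2012); arXiv:1110.5719.
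\bibitem{GP} P. G\'erard, A. Pushnitski, \emph{Unbounded Hankel operators and the flow of the cubic Szeg\H{o} equation}, Invent. Math. 232 (2023); arXiv:2206.11543.
\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \emph{Transparent nonlinear geometric optics and Maxwell--Bloch equations}, J. Differential Equations 166 (2000), 175--250.
\bibitem{KT} H. Koch, N. Tzvetkov, \emph{Nonlinear wave interactions for the Benjamin--Ono equation}, Int. Math. Res. Not. (2005), 1833--1847.
\bibitem{Po} O. Pocovnicu, \emph{Traveling waves for the cubic Szeg\H{o} equation on the real line}, Anal. PDE 4 (2011), 379--404.
\bibitem{Xu} H. Xu, \emph{Large-time blowup for a perturbation of the cubic Szeg\H{o} equation}, Anal. PDE 7 (2014); arXiv:1307.5284.
\bibitem{Xu2} H. Xu, \emph{The cubic Szeg\H{o} equation with a linear perturbation}, arXiv:1508.01500.
\end{thebibliography}
\end{document}
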